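\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\pr}{\mathrm{pr}_0}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[A cohomological Torelli theorem for universal Jacobians]{A cohomological Torelli theorem for fine compactified universal Jacobians}
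\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $g\geq 2$, two fine compactified universal Jacobians over $\Mbar_{g,n}$ have isomorphic cohomology algebras over $H^*(\Mbar_{g,n})$ only when they differ by tensoring and duality. In particular, the cohomology algebra of a fine Caporaso compactification determines the Euler characteristic of the sheaves up to sign modulo $2g-2$. Over the locus of integral curves, we prove that the cohomology algebra is independent of the degree. This answers a question of Bae, Maulik, Shen and Yin, who expected the opposite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\BC$, and cohomology has complex coefficients unless others are displayed.

\subsection{Compactified universal Jacobians.}
Let $g\geq 2$ and $n\geq 0$. The relative Jacobian of line bundles of Euler characteristic $\chi$ over $\CM_{g,n}$ can be extended across the boundary by adding rank one torsion-free sheaves. The extension depends on a stability condition $\sigma$, and we denote it by
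\[
\pi\colon \Jbar(\sigma)\longrightarrow \Mbar_{g,n}.
\]
All our stability conditions are \emph{fine}, meaning that no sheaf is strictly semistable. Then $\Jbar(\sigma)$ is a smooth proper Deligne--Mumford stack of dimension $4g-3+n$. The first examples are due to Caporaso \cite{Cap}, and many more to Kass--Pagani \cite{KP} and Melo \cite{Melo}. The complete list, which includes examples that come from no polarization, was determined in \cite{PT,Fava,FPV2}; we recall it in Section~\ref{sec:stab}.

Two operations permute the spaces $\Jbar(\sigma)$:
\begin{enumerate}
\item[(a)] tensoring $F\mapsto F\otimes T$ with a line bundle $T$ on the universal curve;
\item[(b)] duality $F\mapsto \mathcal{H}om(F,\omega)$.
\end{enumerate}
We call two stability conditions \emph{equivalent} if they are related by these operations. Equivalence is the same as algebraic isomorphism over the base.

\begin{thm}[{\cite[Section 6.2]{KP}, \cite{FPV2}}]\label{thm:alg}
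The stacks $\Jbar(\sigma)$ and $\Jbar(\sigma')$ are isomorphic over $\Mbar_{g,n}$ if and only if $\sigma$ and $\sigma'$ are equivalent.
\end{thm}

We prove that the cup product already detects the equivalence class.

\begin{thm}\label{main}
Let $g\geq 2$ and $n\geq 0$, and let $\sigma,\sigma'$ be stability conditions of arbitrary Euler characteristics. Then
\[
H^*(\Jbar(\sigma))\simeq H^*(\Jbar(\sigma'))
\]
as graded $H^*(\Mbar_{g,n})$-algebras if and only if $\sigma$ and $\sigma'$ are equivalent.
\end{thm}

Hence the coarse spaces of inequivalent compactifications admit no homeomorphism, or even homotopy equivalence, that commutes up to homotopy with the maps to the moduli space of curves.

When $n=0$, a fine compactification exists exactly for $\gcd(\chi,2g-2)=1$, and it is isomorphic to Caporaso's space $\Jbar{}^{\chi}_g$ \cite{PT,FPV2}. In this case the theorem reads as follows.

\begin{cor}\label{cor:cap}
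For $\chi,\chi'$ prime to $2g-2$, the graded $H^*(\Mbar_g)$-algebras $H^*(\Jbar{}^{\chi}_g)$ and $H^*(\Jbar{}^{\chi'}_g)$ are isomorphic if and only if $\chi\equiv\pm\chi' \pmod{2g-2}$.
\end{cor}

\subsection{Cup products and independence of stability.}
The additive structure of the cohomology carries no information about $\sigma$.

\begin{thm}[{\cite{MSV}, \cite{PPSW}, \cite[Corollary B]{FPV2}}]
The graded $H^*(\Mbar_{g,n})$-module $H^*(\Jbar(\sigma))$ depends neither on $\chi$ nor on $\sigma$.
\end{thm}

Pandharipande asked whether the same is true of the cup product; see \cite[Introduction]{BMSY}. Bae, Maulik, Shen and Yin showed that it is not true in general. For $g\geq4$, $n=1$ and any two degrees, they found \emph{some} pair of stability conditions with non-isomorphic $H^*(\Mbar_{g,1})$-algebras \cite[Theorem 0.5]{BMSY}. Their theorem leaves open which pairs are distinguished. It also does not apply to $n=0$, where the degree is the only parameter. Theorem~\ref{main} settles both points. As in \cite{BMSY}, we require isomorphisms to be linear over the cohomology of the base; we do not treat isomorphisms of abstract rings.

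The same authors considered the locus $\Mbar{}_g^{\mathrm{int}}$ of integral stable curves, over which there is one compactified Jacobian $\Jbar{}^{\mathrm{int},d}_g$ in each degree $d$. They proved that the associated graded ring of the perverse filtration is independent of $d$ \cite[Theorem 0.3]{BMSY}, and raised the following question, expecting a negative answer.

\begin{question}[{\cite[Remark 0.4]{BMSY}}]\label{q}
Is the graded $H^*(\Mbar{}_g^{\mathrm{int}},\BQ)$-algebra $H^*(\Jbar{}^{\mathrm{int},d}_g,\BQ)$ itself independent of $d$?
\end{question}

The answer is positive, and no assumption on the singularities is needed.

\begin{thm}\label{thm:int}
Let $C\to S$ be a flat proper family of integral curves with a relatively ample line bundle, over a separated Deligne--Mumford stack of finite type. Let $\Jbar{}^d\to S$ be the moduli space of rank one torsion-free sheaves of degree $d$. Then the graded $H^*(S,\BQ)$-algebra $H^*(\Jbar{}^d,\BQ)$ is independent of $d$.
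\end{thm}

\subsection{Outline of the proof of Theorem \ref{main}.}
The group $H^2(\Jbar(\sigma))$ contains normalized theta classes $\Theta_M$, indexed by an affine space of dimension $n$. An isomorphism of algebras preserves this family up to a scalar and an affine change of the parameter $M$. Up to the same ambiguity, it therefore preserves the classes $\pi_*\Theta_M^{g+k}$.

We do not compute these classes in full. We only determine how they change with $\sigma$ in the lowest codimension where a change can occur. A twisting argument, which also proves Theorem~\ref{thm:int}, shows that the change is a combination of classes of two-component strata. An integral over a torus then shows that the coefficient of a stratum with $k$ nodes is a difference of two values of the Bernoulli polynomial $B_{2k}$; see Proposition~\ref{prop:comp}.

In Section~\ref{sec:proof} we solve the resulting equations. For $n\geq1$, codimension two forces the change of parameter to be a translation up to sign, and the higher codimensions then recover $\sigma$ inductively. For $n=0$, the values of $B_4$ and $B_6$ recover $\pm\chi$.

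\subsection{Related work.}
The use of push-forwards of divisor monomials to distinguish these algebras is due to \cite{BMSY}, where they are studied through the universal double ramification relations. Bae--Molcho--Pixton \cite{BMP} computed a family of such push-forwards that is independent of stability. Our calculation uses neither result. It rests on the toric description of compactified Jacobians, which goes back to Oda--Seshadri \cite{OS}, and on an integral of Duistermaat--Heckman type \cite{DH}. We raise the genus in order to make Euler classes of boundary strata nonzero, an idea taken from Teleman \cite{Tel}.

The proof of Theorem~\ref{thm:int} uses eigenspaces of multiplication by an integer, as in \cite{DM,AHP}. The case of torsors under abelian schemes is in \cite[Appendix A]{BMSY}. Bai \cite{Bai} showed that projective Tate--Shafarevich twists preserve rational Hodge structures and, for torsion twists of Lagrangian fibrations, the Hodge--Riemann form. Theorem~\ref{thm:twist} below gives the whole cup product for algebraic torsion twists.

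Finally, Theorem~\ref{main} is a global phenomenon. For a single reduced locally planar curve, the cohomology ring of a fine compactified Jacobian does not depend on the polarization \cite[Theorem 0.9]{DQ}.

\section{Theta classes and their push-forwards}

This section introduces the classes $\Theta_M$ and computes their push-forwards on the boundary strata that we need. We write $\rho$ for the projection of a family of curves and $\omega$ for its relative dualizing sheaf. Line bundles and their first Chern classes are denoted by the same letter.

\subsection{Stability conditions.}\label{sec:stab}
A subcurve $Y$ of a stable curve is \emph{biconnected} if $Y$ and the complementary subcurve $Y^c$ are nonempty and connected. Its \emph{type} is
\[
v=(k;h,I),\qquad k=|Y\cap Y^c|,\quad h=p_a(Y),\quad I=\{i: p_i\in Y\}.
\]
We say that $v$ has $k$ \emph{edges}, and write $v^c$ for the type of $Y^c$. The curves containing a biconnected subcurve of type $v$ form an irreducible closed substack $Z_v=Z_{v^c}\subset\Mbar_{g,n}$ of codimension $k$. Its general member is a \emph{vine curve}, that is, a union of two smooth components. For $n\geq1$, let $\BD_k$ be the set of types with $k$ edges and $n\notin I$. It contains one type from each complementary pair with $k$ edges.

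Let $U\subset\Mbar_{g,n}$ be a nonempty open union of strata. A \emph{stability condition} of Euler characteristic $\chi$ over $U$ is an integer-valued function $\sigma$ on the types occurring over $U$, such that:
\begin{enumerate}
\item[(V1)] $\sigma(v)+\sigma(v^c)=\chi+1$;
\item[(V2)] $\sigma(v_1)+\sigma(v_2)+\sigma(v_3)-\chi\in\{1,2\}$ whenever a curve in $U$ is the union of three biconnected subcurves of types $v_1,v_2,v_3$ without common components.
\end{enumerate}
If $U$ is not mentioned, it is $\Mbar_{g,n}$. A rank one torsion-free sheaf $F$ with $\chi(F)=\chi$ is \emph{$\sigma$-stable} if $\chi(F_Y)\geq\sigma(v)$ for every biconnected $Y$, where $v$ is the type of $Y$ and $F_Y$ is $F|_Y$ modulo torsion.

The moduli space $\pi\colon\Jbar(\sigma)\to U$ of $\sigma$-stable sheaves is proper over $U$ \cite[Theorem A]{FPV1}. For $U=\Mbar_{g,n}$, these spaces are exactly the fine compactified universal Jacobians \cite[Theorem A]{FPV2}. Up to a smooth factor, $\pi$ is locally given by equations $t_e=a_eb_e$, one for each node at which $F$ is not locally free \cite{CMKV}. Thus $\Jbar(\sigma)$ is smooth, and $\pi$ is flat with reduced fibers in which line bundles are dense. The other sheaves form a locus of codimension at least two. By flatness, $\pi_*$ commutes with base change. We write $J\subset \Jbar(\sigma)$ for the preimage of $\CM_{g,n}$.

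The degree of a line bundle $T$ on the universal curve along a biconnected subcurve depends only on its type $v$; call it $\deg_vT$. Operations (a) and (b) replace $\sigma(v)$ by $\sigma(v)+\deg_vT$ and by $1-\sigma(v)$, respectively.

If $v\neq v^c$ has one edge, the subcurves of type $v$ sweep out a divisor in the universal curve, which we call a \emph{boundary twist}. It has degree $-1$ on $v$, degree $1$ on $v^c$, and degree $0$ on all other types. If $v=v^c$, then $\sigma(v)$ is determined by $\chi$. So equivalence can be tested on types with at least two edges.

For a formal complex combination $M=y\omega+\sum x_ip_i$, we have
\[
\deg M=(2g-2)y+\sum_{i=1}^n x_i,\qquad \deg_vM=(2h-2+k)y+\sum_{i\in I}x_i.
\]
Let $V_\chi$ be the $n$-dimensional affine space of such combinations of degree $\chi$. For $M\in V_\chi$, put
\[
\epsilon^\sigma_v(M)\coloneqq\sigma(v)-\deg_vM,\qquad\text{so that}\qquad \epsilon^\sigma_{v^c}(M)=1-\epsilon^\sigma_v(M).
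\]
When $n\geq1$, the function $\epsilon_v^\sigma$ is nonconstant. Indeed, assume $n\notin I$. Then $\deg_v$ is nonzero on $p_i-p_n$ if $i\in I$, and on $\omega-(2g-2)p_n$ if $I$ is empty.

\subsection{Theta classes.}
Assume from now on that $n\geq 1$ or $U=\Mbar_g$. Then $\Jbar(\sigma)$ carries a universal sheaf $F$ \cite{FPV2}. For a line bundle $M$ on the family of curves, set
\[
\vartheta(F,M)\coloneqq-c_1\big(R\rho_*(F\otimes M^{-1})\big).
\]
Where $F=L$ is a line bundle, Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:GRR}
\vartheta(L,M)=-\tfrac12\rho_*\big((L-M-\tfrac12\omega)^2\big)+\tfrac18\rho_*(\omega^2)-\lambda_1 .
\end{equation}
Removing a locus of codimension two does not change $H^2$. Hence $\vartheta(F,M)$ is a quadratic polynomial in $M$, whose quadratic part is pulled back from $U$. We use this polynomial to define $\vartheta(F,M)$ for rational and complex $M$. If $M\in V_\chi$, the class does not depend on the choice of $F$, and we denote it by $\vartheta_M$.

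For disjoint sections $q_j$ of a smooth family, with cotangent classes $\psi_j$, expanding \eqref{eq:GRR} gives
\begin{equation}\label{eq:shift}
\vartheta(L,M)+\sum_j z_j(L-M)|_{q_j}
=\vartheta\Big(L,M+\sum_j z_jq_j\Big)+\frac12\sum_j z_j(1-z_j)\psi_j .
\end{equation}
We also need the following classical fact.

\begin{lem}\label{lem:gauss}
Consider a smooth family of curves of genus $h\geq0$ over a smooth base. Let $L$ be a Poincar\'e bundle on a component of its Picard scheme, with projection $\pi$, and let $M$ be a $\BQ$-line bundle of degree $\chi(L)$. Then the class $\theta=-\frac12\rho_*\big((L-M-\frac12\omega)^2\big)$ satisfies $\pi_*e^\theta=1$.
\end{lem}

\begin{proof}
On fibers $\theta$ is the principal polarization, so $\pi_*\theta^h=h!$. For divisible $r$, the map $L\mapsto r(L-M-\frac12\omega)$ to $\Pic^0$ is finite \'etale. It pulls the symmetric theta class $\theta_0$, normalized along the zero section, back to $r^2\theta$. Multiplication by $2$ has degree $4^h$ and pulls $\theta_0$ back to $4\theta_0$. Therefore $\theta_0^{h+j}$, and with it $\theta^{h+j}$, pushes forward to zero for $j>0$.
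\end{proof}

If $x\in H^2(\Jbar(\sigma))$ has $\pi_*x^g\neq0$, then the coset $x+\pi^*H^2(U)$ contains exactly one class whose $(g+1)$-st power pushes forward to zero. For $x=\vartheta_M$, this class is
\[
\Theta_M\coloneqq\vartheta_M-\frac{\pi^*\pi_*\vartheta_M^{g+1}}{(g+1)!}.
\]
Our invariants are the classes
\[
\sP^\sigma(M)\coloneqq\pi_*e^{\Theta_M}=1+\sP^\sigma_2(M)+\sP^\sigma_3(M)+\cdots,\qquad \sP_k^\sigma(M)\in H^{2k}(U).
\]
They are polynomial in $M\in V_\chi$. By Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:interior}
\Theta_M|_J=-\tfrac12\rho_*\big((L-M-\tfrac12\omega)^2\big).
\end{equation}

\begin{prop}\label{prop:H2}
The theta classes have the following properties.
\begin{enumerate}
\item[(a)] A class in $H^2(\Jbar(\sigma))$ that vanishes on $J$ lies in $\pi^*H^2(U)$. In particular, \eqref{eq:interior} and the normalization determine $\Theta_M$.
\item[(b)] For $0\neq D\in V_0$ we have $\Theta_{M+D}+\Theta_{M-D}-2\Theta_M=\pi^*q$, where $q$ restricts to the nonzero class $-\rho_*(D^2)\in H^2(\CM_{g,n})$.
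\item[(c)] Let $U=\Mbar_{g,n}$. Then $M\mapsto\Theta_M$ is an affine isomorphism from $V_\chi$ onto a hyperplane in $H^2(\Jbar(\sigma))/\pi^*H^2(\Mbar_{g,n})$ that misses the origin. Every $x\in H^2(\Jbar(\sigma))$ with $\pi_*x^g\neq0$ and $\pi_*x^{g+1}=0$ equals $t\Theta_M$ for unique $t\in\BC^*$ and $M\in V_\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Such a class is a combination of the components of $\Jbar(\sigma)\smallsetminus J$. The map $\pi$ is flat, and its fiber over a curve with one node is integral. So these components are the pull-backs of the boundary divisors of $U$.

(b) Modulo $\pi^*H^2(U)$, the class $\Theta_M$ is affine in $M$, so $q$ exists. Its restriction is computed by \eqref{eq:interior}; here $\pi^*$ is injective because $\pi_*\Theta_M^g=g!$. For $D=y\omega+\sum x_ip_i$ we have
\[
\rho_*(D^2)=12y^2\lambda_1+\sum_i x_i(2y-x_i)\psi_i\quad\text{on }\CM_{g,n}.
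\]
The $\psi_i$ are linearly independent modulo $\lambda_1$ in $H^2(\CM_{g,n})$ for $g\geq2$ \cite{AC}. If the class vanishes, then every $x_i$ is $0$ or $2y$, and $\deg D=0$ forces $D=0$.

(c) Suppose $\Theta_{M+D}\equiv\Theta_M$ modulo $\pi^*H^2(\Mbar_{g,n})$. Then also $\Theta_{M-D}\equiv\Theta_M$, and the normalization makes the three classes equal. Hence $D=0$ by (b). The image of $V_\chi$ is thus an affine subspace of dimension $n$. It misses the origin, since each $\Theta_M$ restricts to the principal polarization of a smooth fiber.

Next we show that the quotient has dimension at most $n+1$. By (a), it embeds in $W_2H^2(J)/W_2H^2(\CM_{g,n})$, where $W$ is the weight filtration. Let $\mathcal C\to\CM_{g,n}$ be the universal curve and put $\mathbb V=R^1\rho_*\BC$. The Leray spectral sequences of $J$ and $\mathcal C$ degenerate and respect mixed Hodge structures, and $\wedge^2\mathbb V$ has a one-dimensional space of invariants. Therefore
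\[
\dim\frac{W_2H^2(J)}{W_2H^2(\CM_{g,n})}=\dim W_2H^1(\CM_{g,n},\mathbb V)+1=\dim\frac{W_2H^2(\mathcal C)}{W_2H^2(\CM_{g,n})}.
\]
Now $W_2H^2(\mathcal C)$ is the image of $H^2(\Mbar_{g,n+1})$, which is spanned by $\kappa_1$, the $\psi$-classes and the boundary classes \cite{AC}. So the last quotient is spanned by $\omega,p_1,\dots,p_n$.

This proves that the image of $V_\chi$ is a hyperplane. A class parallel to it vanishes on a smooth fiber, and so has $\pi_*x^g=0$. Any other class is congruent to a unique $t\Theta_M$, and equals it if $\pi_*x^{g+1}=0$.
\end{proof}

By \eqref{eq:interior} and part (a), duality pulls $\Theta_{-M}$ back to $\Theta_M$. Thus
\begin{equation}\label{eq:dual}
\sP^{1-\sigma}(-M)=\sP^\sigma(M),\qquad \epsilon_v^{1-\sigma}(-M)=1-\epsilon_v^\sigma(M).
\end{equation}

\subsection{Attaching tails.}\label{sec:tails}
Let $n\geq1$, $\tilde g>g$ and $\tilde n\in\{n-1,n\}$. Fix a smooth pointed curve $(E,q)$ of genus $\tilde g-g$. If $\tilde n=n$, fix a second point of $E$ to serve as the $n$-th marking. Gluing $q$ to $p_n$ defines a map
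\[
\iota\colon\Mbar_{g,n}\longrightarrow\Mbar_{\tilde g,\tilde n}.
\]
A biconnected subcurve $Y\subset C$ gives a biconnected subcurve $\tilde Y\subset C\cup E$, equal to $Y\cup E$ if $p_n\in Y$ and to $Y$ otherwise. This induces a map $v\mapsto\tilde v$ on types.

Given $\tilde M=y\omega+\sum x_ip_i$ in genus $\tilde g$, define $M$ in genus $g$ by replacing $x_n$ with $x_n+2(\tilde g-g)y$. Here $x_n=0$ if $\tilde n=n-1$. Then $\deg M=\deg\tilde M$ and $\deg_vM=\deg_{\tilde v}\tilde M$.

\begin{lem}\label{lem:tail}
Let $\tilde\sigma$ be a stability condition of Euler characteristic $\chi$ over an open union of strata containing the image of $\iota$, and let $\deg\tilde M=\chi$. Then $\sigma(v)\coloneqq\tilde\sigma(\tilde v)$ is a stability condition, and
\[
\iota^*\sP^{\tilde\sigma}(\tilde M)=\sP^\sigma(M).
\]
Moreover, if $\tilde n=n$ and $v$ has at least two edges, then $\iota^*[Z_{\tilde v}]=[Z_v]$.
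\end{lem}

\begin{proof}
Conditions (V1) and (V2) are inherited from $\tilde\sigma$. The biconnected subcurves of $C\cup E$ are $C$, $E$ and the $\tilde Y$. Let $m$ be the value of $\tilde\sigma$ on the type of $E$. By (V1), the inequalities for $C$ and $E$ say that a sheaf $\tilde F$ is locally free at $q$ and that $L_E=\tilde F|_E$ has Euler characteristic $m$. The sheaf $F=\tilde F|_C((m-1)p_n)$ then has $\chi(F)=\chi$ and $\chi(F_Y)=\chi(\tilde F_{\tilde Y})$ for all $Y$. So the pull-back of $\Jbar(\tilde\sigma)$ is $\Jbar(\sigma)\times A$, where $A$ is a component of $\Pic(E)$.

We claim that $\vartheta_{\tilde M}$ pulls back to $\vartheta_M+\theta_A$ modulo classes from $\Mbar_{g,n}$, where $\theta_A$ is the principal polarization. As in Proposition~\ref{prop:H2}(a), we may check this where $C$ is smooth. Put $L=\tilde F|_C$ and $z=\chi(L)-\deg\tilde M|_C$. The sequence $0\to\tilde F\to L\oplus L_E\to\tilde F|_q\to0$ and \eqref{eq:shift} give, modulo classes from the base,
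\begin{align*}
\vartheta(\tilde F,\tilde M)&=\vartheta(L,\tilde M|_C)+\vartheta(L_E,\tilde M|_E)+(\tilde F-\tilde M)|_q\\
&\equiv\vartheta(L,\tilde M|_C+zp_n)+\vartheta(L_E,\tilde M|_E+(1-z)q).
\end{align*}
In each of the last two terms, the degree of the second argument is the Euler characteristic of the first. These terms are $\vartheta(F,M)$ and $\theta_A$, which proves the claim. The formula for $\sP$ follows because $\int_Ae^{\theta_A}=1$.

If $\tilde n=n$, then $v\mapsto\tilde v$ is injective, so $\iota^{-1}(Z_{\tilde v})=Z_v$. At a general point of $Z_v$, both loci are cut out by the smoothing parameters of the same nodes. This gives the last assertion.
\end{proof}

\begin{lem}\label{lem:indep}
For $n\geq1$ and $k\geq2$, the classes $[Z_v]\in H^{2k}(\Mbar_{g,n})$ with $v\in\BD_k$ are linearly independent.
\end{lem}

\begin{proof}
Suppose $\sum c_v[Z_v]=0$. Fix $v=(k;h,I)\in\BD_k$, with complement $(k;h',I^c)$. In genus $k-1$, both sides of a type with $k$ edges have genus zero.

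If $(h,I)=(0,\varnothing)$, map $\Mbar_{k-1,1}$ to $\Mbar_{g,n}$ by attaching a fixed smooth tail of genus $h'$ that carries all markings. (A rational tail with one marking is understood to be just that marking.) Among the strata indexed by $\BD_k$, only $Z_v$ meets the image. Its preimage is nonempty of codimension $k$. Thus $[Z_v]$ pulls back to a nonzero effective cycle, whose class is nonzero by projectivity of the coarse space. Hence $c_v=0$.

Otherwise, map $\Mbar_{k-1,2}$ to $\Mbar_{g,n}$ by attaching fixed tails with data $(h,I)$ and $(h',I^c)$. Only $Z_v$ and, when $k\geq3$, the stratum $Z_{(k;0,\varnothing)}$ meet the image. The coefficient of the latter is already known to vanish, so the same argument gives $c_v=0$.
\end{proof}

\subsection{Restriction to boundary strata.}
Let $v=(k;h,I)$ be a type occurring over $U$, with $k\geq2$ and complement $(k;h',I^c)$. Consider the gluing map
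\[
\xi_v\colon \CM_v\coloneqq\CM_{h,|I|+k}\times\CM_{h',|I^c|+k}\longrightarrow U.
\]
Let $\Psi_e$ be the sum of the two cotangent classes at the $e$-th node. We write $B_m$ for the Bernoulli polynomials, so that $B_2(z)=z^2-z+\frac16$.

\begin{prop}\label{prop:strata}
Let $M\in V_\chi$ be rational.
\begin{enumerate}
\item[(a)] If $\epsilon=\epsilon^\sigma_v(M)$ lies in $(0,1)$, then
\[
\xi_v^*\sP^\sigma(M)=\int\exp\Big(-\frac12\sum_{e=1}^kB_2(z_e)\Psi_e\Big)\,dz_1\cdots dz_{k-1},
\]
where the integral is over all $z\in[0,1]^k$ with $\sum z_e\equiv\epsilon\pmod 1$.
\item[(b)] For $n=0$ and $U=\Mbar_g$, the pull-back of $\sP^\sigma(M)$ under the gluing map $\CM_{g-1,2}\to\Mbar_g$ is
\[
\int_0^1\exp\Big(-\frac12B_2(z)(\psi_1+\psi_2)\Big)\,dz .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $C_1,C_2$ be the two components over $\CM_v$, with $C_1$ of type $v$, glued along sections $q_e$ of $C_1$ and $q'_e$ of $C_2$. Put $M_i=M|_{C_i}$. A line bundle with restrictions $L_1,L_2$ is stable exactly when
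\[
\chi(L_1)=\sigma(v)+j,\qquad\chi(L_2)=\sigma(v^c)+k-1-j
\]
for some $0\leq j\leq k-1$. So the pull-back of $\Jbar(\sigma)$ has $k$ components, each of multiplicity one. Fix $j$ and put $\tau=j+\epsilon=\chi(L_1)-\deg M_1$. We first construct a smooth model of the $j$-th component.

Let $A\to\CM_v$ be the product of the two relevant Picard components, with Poincar\'e bundles $L_1,L_2$. Let $R\to A$ be the $(\mathbb P^1)^k$-bundle of rank one quotients $L_1|_{q_e}\oplus L_2|_{q_e'}\to Q_e$. It carries the family of torsion-free sheaves
\[
F=\ker\Big(L_1\oplus L_2\longrightarrow\bigoplus_eQ_e\Big).
\]
Scaling $L_1$ gives an action of $\Gm$ on $R$ for which $F$ is equivariant. As equivariant $\BQ$-line bundles,
\begin{equation}\label{eq:linearization}
\vartheta(F,M)=\vartheta(L_1,M_1)+\vartheta(L_2,M_2)+\sum_e\big(Q_e-M|_{q_e}\big),
\end{equation}
and the first summand has weight $-\tau$. For divisible $m$, the invariant part of the direct image of $m\,\vartheta(F,M)$ on $A$ is therefore a direct sum of line bundles $m\,\ell(z)$. Here $z$ runs over the points of $\frac1m\BZ^k$ in the polytope
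\[
\Delta_j=\Big\{z\in[0,1]^k:\sum z_e=\tau\Big\},
\]
and $\ell(z)$ is obtained from \eqref{eq:linearization} by replacing $Q_e$ with $z_eL_1|_{q_e}+(1-z_e)L_2|_{q'_e}$.

At a point of $R$, let $k_i$ be the number of nodes at which $Q_e$ is the projection to the fiber of $L_i$. Then $\chi(F_{C_i})=\chi(L_i)-k_i$, so $F$ is $\sigma$-stable if and only if $k_1\leq j$ and $k_2\leq k-1-j$. Equivalently, $k_1<\tau<k-k_2$. This is GIT stability for the linearization \eqref{eq:linearization}, and there are no strictly semistable points. The action on the stable locus is free, so the quotient $X_j$ is smooth and projective over $A$. The sheaf $F$ descends and maps $X_j$ birationally onto the $j$-th component.

The class $\vartheta=\vartheta(F,M)$ is relatively ample on $X_j\to A$. Apply Grothendieck--Riemann--Roch to $m\vartheta$ and compare leading terms in $m$ in each cohomological degree. We find that $e^\vartheta$ pushes forward to
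\[
\int_{\Delta_j}e^{\ell(z)}\,dz_1\cdots dz_{k-1}\in H^*(A).
\]
By \eqref{eq:shift},
\begin{multline*}
\ell(z)=\vartheta\Big(L_1,M_1+\sum z_eq_e\Big)+\vartheta\Big(L_2,M_2+\sum(1-z_e)q_e'\Big)\\
+\frac12\sum z_e(1-z_e)\Psi_e .
\end{multline*}
For $z\in\Delta_j$, the two shifted bundles have degrees $\chi(L_1)$ and $\chi(L_2)$. Also $\frac12z(1-z)=\frac1{12}-\frac12B_2(z)$. By \eqref{eq:GRR} and Lemma~\ref{lem:gauss}, the push-forward of $e^{\ell(z)}$ to $\CM_v$ is thus
\[
e^b\exp\Big(-\frac12\sum B_2(z_e)\Psi_e\Big),
\]
where $b\in H^2(\CM_v)$ is independent of $z$ and $j$. This holds first for rational $z$, and then for all $z$ by continuity.

Summing over $j$, we see that $\xi_v^*\pi_*e^{\vartheta_M}$ is $e^b$ times the stated integral. The measure has total mass one, and each $z_e$ is uniformly distributed. As $\int_0^1B_2=0$, the integral has constant term $1$ and no term in $H^2$. Passing from $\vartheta_M$ to $\Theta_M$ therefore removes exactly the factor $e^b$.

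(b) Let $\nu$ be the normalization map, with points $q,q'$ over the node. Let $L$ be a Poincar\'e bundle of Euler characteristic $\chi+1$ on the normalized family. The $\mathbb P^1$-bundle of quotients $L|_q\oplus L|_{q'}\to Q$ maps birationally onto the compactified Jacobian by $F=\ker(\nu_*L\to Q)$, and
\[
\vartheta(F,M)=\vartheta(L,\nu^*M)+Q-M|_q.
\]
The push-forward of $e^Q$ along this bundle is $\int_0^1\exp(zL|_q+(1-z)L|_{q'})\,dz$. Now apply \eqref{eq:shift} and Lemma~\ref{lem:gauss} as in (a).
\end{proof}

\begin{cor}\label{cor:bern}
Let $n\geq1$, and let $v$ have $k\geq2$ edges. There is a class $a_v\in H^{2k}(\CM_v)$, independent of $\chi$, $\sigma$ and $M$, such that for all $M\in V_\chi$,
\[
\xi_v^*\sP_k^\sigma(M)=a_v+\frac{(-1)^{k-1}}{(2k)!}B_{2k}\big(\epsilon_v^\sigma(M)\big)\,\xi_v^*[Z_v].
\]
\end{cor}

\begin{proof}
Both sides are polynomial in $M$, and $\epsilon_v^\sigma$ is nonconstant. We may therefore assume that Proposition~\ref{prop:strata}(a) applies. In that integral, any $k-1$ of the variables are independent and uniformly distributed. So the coefficient of a monomial that omits some $\Psi_e$ does not depend on $\epsilon$. These monomials make up $a_v$.

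The only other monomial of degree $k$ is $\prod_e(-\Psi_e)=\xi_v^*[Z_v]$. Its coefficient is the $k$-fold convolution of $B_2/2$ on $\BR/\BZ$, evaluated at $\epsilon$. The Fourier expansion
\[
\frac{B_m(z)}{m!}=-\sum_{l\neq0}\frac{e^{2\pi\sqrt{-1}\,lz}}{(2\pi\sqrt{-1}\,l)^m}\qquad(m\geq2,\ 0\leq z\leq1)
\]
shows that this convolution is $(-1)^{k-1}B_{2k}(\epsilon)/(2k)!$.
\end{proof}

\section{Torsion twists and comparison of stability conditions}

Here we prove Theorem~\ref{thm:int}. The same argument lets us turn Corollary~\ref{cor:bern} into an identity on $\Mbar_{g,n}$.

\subsection{Twisting by a torsor of finite order.}

\begin{thm}\label{thm:twist}
Let $S$ be a separated Deligne--Mumford stack of finite type. Let $\CG\to S$ be a smooth separated commutative group scheme of finite type with connected fibers, acting on a representable morphism $X\to S$ of finite type. Let $\CT$ be a $\CG$-torsor of finite order, and put $X'=X\times^{\CG}\CT$. Then there is an isomorphism of graded $H^*(S,\BQ)$-algebras
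\[
\Phi\colon H^*(X',\BQ)\xrightarrow{\ \sim\ }H^*(X,\BQ).
\]
If $X\to S$ is proper and flat of pure relative dimension, then $\Phi$ commutes with push-forward to $S$.
\end{thm}

\begin{proof}
In this proof, coefficients are rational and products are taken over $S$. Choose $r\geq1$ and a section $s$ of the $r$-th power of $\CT$. Define an \'etale map
\[
\mu\colon\CT\to\CT,\qquad \mu(z)=(r+1)z-s.
\]
Each fiber of $\CT$ is a torsor under a connected commutative Lie group. Hence $\mu$ acts on its $i$-th homology group by $(r+1)^i$.

Let $Y\to S$ be of finite type, with projection $p\colon Y\times\CT\to Y$, and put $K=Rp_!p^!\BQ_Y$. Since $p$ is smooth, we have $H^*(Y\times\CT)=\operatorname{Ext}^*(K,\BQ_Y)$. The stalks of $\mathcal H^{-i}(K)$ are the $i$-th homology groups of the fibers, and $\mathcal H^0(K)=\BQ_Y$. The counit $\mu_!\mu^!\to\mathrm{id}$ gives an endomorphism of $K$ that induces $\mu^*$ on cohomology. It acts on $\mathcal H^{-i}(K)$ by $(r+1)^i$, as one checks on stalks. So the spectral sequence
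\[
\operatorname{Ext}^a\big(\mathcal H^{-i}(K),\BQ_Y\big)\Longrightarrow H^{a+i}(Y\times\CT)
\]
degenerates, and $H^*(Y\times\CT)$ is the sum of the eigenspaces of $\mu^*$ with eigenvalues $(r+1)^i$, $i\geq0$. We call $i$ the \emph{weight}. The map $p^*$ identifies $H^*(Y)$ with the part of weight zero.

Weights are nonnegative and add under cup product. Therefore the projection to weight zero,
\[
\pr\colon H^*(Y\times\CT)\longrightarrow H^*(Y),
\]
is a homomorphism of $H^*(Y)$-algebras. It is natural in $Y$. Let $\alpha\colon X\times\CT\to X'$ be the quotient map, and set $\Phi=\pr\circ\alpha^*$.

The inverse torsor $\CT^{-1}$ and the section $-s$ similarly give $\Phi'\colon H^*(X)\to H^*(X')$. By naturality, $\Phi\Phi'(x)$ is the component of biweight $(0,0)$ in the pull-back of $x$ along
\[
X\times\CT\times\CT^{-1}\longrightarrow X\times\CG\xrightarrow{\ \beta\ }X,
\]
where $\beta$ is the action. The first arrow intertwines $\mu\times\mu$ with multiplication by $r+1$ on $\CG$. So $\Phi\Phi'(x)$ is the weight zero part of $\beta^*x$. Restriction to the zero section of $\CG$ kills all positive weights, and it sends $\beta^*x$ to $x$. Hence $\Phi\Phi'=\mathrm{id}$, and symmetrically $\Phi'\Phi=\mathrm{id}$.

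For the last assertion, $\alpha$ gives an isomorphism $X\times\CT\simeq X'\times\CT$ over $\CT$. By base change, push-forward to $\CT$ commutes with $\mu^*$, and so preserves weights. It sends $\alpha^*x$ to the pull-back of the push-forward of $x$ to $S$. Taking weight zero parts completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $\CG=\Pic^0_{C/S}$ and $\CT=\Pic^{d'-d}_{C/S}$. Tensor product identifies $\Jbar{}^{d'}$ with $\Jbar{}^d\times^{\CG}\CT$. If the given line bundle has relative degree $r$, then its $(d'-d)$-th power is a section of the $r$-th power of $\CT$. So Theorem~\ref{thm:twist} applies. For Question~\ref{q}, use the line bundle $\omega$.
\end{proof}

\subsection{Rational translations.}
Tensoring with a $\BQ$-line bundle need not give an isomorphism of compactified Jacobians. When its multidegrees are integral, it still preserves our invariants.

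\begin{prop}\label{prop:transl}
Let $n\geq1$. Let $\sigma,\sigma'$ be stability conditions over $U$, and let $M\in V_\chi$ and $M'\in V_{\chi'}$ be rational. Suppose that $\epsilon_v^\sigma(M)=\epsilon_v^{\sigma'}(M')$ for every type $v$ with at least two edges that occurs over $U$. Then $\sP^\sigma(M)=\sP^{\sigma'}(M')$ in $H^*(U)$.
\end{prop}

\begin{proof}
Add rational multiples of boundary twists to $M'-M$ to obtain a $\BQ$-line bundle $T$ with $\deg_vT=\sigma'(v)-\sigma(v)$ for all types over $U$. If $Y$ is an irreducible component of a curve, then the connected components of $Y^c$ are biconnected. As $\deg T=\chi'-\chi$, it follows that $T$ has integral degree on every component of every curve in $U$.

Let $\CG\to U$ be the group of line bundles of multidegree zero, and let $\CT\to U$ parametrize line bundles with the multidegree of $T$. This is a $\CG$-torsor. For divisible $r$, the line bundle $rT$ is a section of its $r$-th power. Tensor product identifies $\Jbar(\sigma')$ with $\Jbar(\sigma)\times^\CG\CT$. So Theorem~\ref{thm:twist} gives an isomorphism $\Phi$ that commutes with push-forward to $U$.

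It remains to show that $\Phi(\Theta_{M'})=\Theta_M$. By Proposition~\ref{prop:H2}(a) and the normalization, we may work over $\CM_{g,n}$, where $T=M'-M$. Let $L$ and $N$ be Poincar\'e bundles for $J$ and $\CT$. The classes $\ell=L-M-\frac12\omega$ and $\eta=N-T$ have relative degree zero, and \eqref{eq:interior} gives
\[
\alpha^*\Theta_{M'}=\Theta_M-\rho_*(\ell\eta)-\tfrac12\rho_*(\eta^2).
\]
We have $\mu^*\eta=(r+1)\eta$ up to a class pulled back from $\CT$. That class contributes nothing to either push-forward, because the degrees are zero. So the last two terms have weights $1$ and $2$, and $\pr$ kills them.
\end{proof}

\subsection{The comparison formula.}

\begin{prop}\label{prop:comp}
Let $n\geq1$ and $k\geq2$. Let $\sigma,\sigma'$ be stability conditions over $\Mbar_{g,n}$, and let $M\in V_\chi$ and $M'\in V_{\chi'}$ be rational. Suppose that $\epsilon_v^\sigma(M)=\epsilon_v^{\sigma'}(M')$ for all $v\in\BD_j$ with $2\leq j<k$. Then
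\[
\sP_k^{\sigma'}(M')-\sP_k^\sigma(M)=\frac{(-1)^{k-1}}{(2k)!}\sum_{v\in\BD_k}\Big(B_{2k}\big(\epsilon_v^{\sigma'}(M')\big)-B_{2k}\big(\epsilon_v^\sigma(M)\big)\Big)[Z_v].
\]
\end{prop}

\begin{proof}
The $\psi$-classes are algebraically independent in the stable cohomology of $\CM_{h,m}$ \cite[Proposition 2.2]{Loo}. So we can choose $\tilde g>g$ such that $\psi_1\cdots\psi_k\neq0$ in $H^*(\CM_{h,m})$ whenever $h\geq\tilde g-g$ and $k\leq m\leq k+n$. Consider $\iota\colon\Mbar_{g,n}\to\Mbar_{\tilde g,n}$ as in Section~\ref{sec:tails}. Let $W\subset\Mbar_{\tilde g,n}$ be the complement of all $Z_w$ such that $w$ has at least two edges and is not of the form $\tilde v$. Then $W$ is an open union of strata containing the image of $\iota$.

We first extend $\sigma$ over $W$. Put $\tilde\sigma(\tilde v)=\sigma(v)$, and choose the values on the remaining one-edge types subject to (V1). To check (V2), let $Y_1\cup Y_2\cup Y_3$ be a decomposition of a curve in $W$ as in that condition, with $p_n\in Y_3$. The three subcurves meet pairwise, so each has at least two edges. Their types are therefore of the form $\tilde v_1,\tilde v_2,\tilde v_3$. In particular, $p_a(Y_3)\geq\tilde g-g$. Replace $Y_3$ by a smooth curve of genus $p_a(Y_3)-(\tilde g-g)$ with the same markings and attaching points. The result is a stable curve of genus $g$ with a decomposition of types $v_1,v_2,v_3$. So (V2) for $\tilde\sigma$ follows from (V2) for $\sigma$.

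Extend $\sigma'$ in the same way, and let $\tilde M,\tilde M'$ correspond to $M,M'$. Then $\epsilon^{\tilde\sigma}_{\tilde v}(\tilde M)=\epsilon^\sigma_v(M)$, and likewise for $\sigma'$. Let $U\subset W$ be the complement of all $Z_w$ with at least $k$ edges. By Proposition~\ref{prop:transl}, the class $\sP_k^{\tilde\sigma'}(\tilde M')-\sP_k^{\tilde\sigma}(\tilde M)$ vanishes on $U$. The complement of $U$ has codimension at least $k$, so the Gysin sequence gives constants $c_v$ with
\[
\sP_k^{\tilde\sigma'}(\tilde M')-\sP_k^{\tilde\sigma}(\tilde M)=\sum_{v\in\BD_k}c_v[Z_{\tilde v}]\quad\text{in }H^{2k}(W).
\]

Pull this back by $\xi_{\tilde v}$, whose image meets only the stratum $Z_{\tilde v}$ on the right. The component carrying $p_n$ has genus at least $\tilde g-g$. Hence the class $\xi_{\tilde v}^*[Z_{\tilde v}]=\prod(-\Psi_e)$ has a nonzero K\"unneth component $\pm\psi_1\cdots\psi_k$. Corollary~\ref{cor:bern} now shows that $c_v$ is the coefficient in the statement. Finally, apply $\iota^*$ and use Lemma~\ref{lem:tail}.
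\end{proof}

For $k=2$ the hypothesis is empty. Since $\sP_2^\sigma$ is polynomial in $M$, we obtain
\begin{equation}\label{eq:P2}
\sP_2^\sigma(M)=b-\frac1{24}\sum_{v\in\BD_2}B_4\big(\epsilon_v^\sigma(M)\big)[Z_v]\qquad(n\geq1)
\end{equation}
for all complex $M\in V_\chi$, where $b\in H^4(\Mbar_{g,n})$ is independent of $\chi$, $\sigma$ and $M$.

\section{Bernoulli polynomials and proof of the main theorem}\label{sec:proof}

Equivalent stability conditions give isomorphic spaces over $\Mbar_{g,n}$, so only one implication of Theorem~\ref{main} needs proof. Let
\[
f\colon H^*(\Jbar(\sigma))\xrightarrow{\ \sim\ }H^*(\Jbar(\sigma'))
\]
be an isomorphism of graded $H^*(\Mbar_{g,n})$-algebras. Objects attached to $\sigma'$ carry a prime.

\subsubsection*{Step 1: the action on theta classes}
The top cohomology groups are one-dimensional, so $\int f(x)=c\int x$ for a constant $c\neq0$. By linearity and Poincar\'e duality on $\Mbar_{g,n}$, we get $\pi'_*f=c\,\pi_*$. Proposition~\ref{prop:H2}(c) then gives
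\[
f(\Theta_M)=t\,\Theta'_{\gamma(M)}
\]
for some $\gamma(M)\in V_{\chi'}$ and some $t$ with $t^g=c$. Restricting to a smooth fiber shows that $t$ is an affine function of $M$, so it is constant. It follows from Proposition~\ref{prop:H2}(c) that $\gamma\colon V_\chi\to V_{\chi'}$ is an affine isomorphism. Pushing forward the $(g+k)$-th powers gives
\begin{equation}\label{eq:key}
t^k\,\sP_k^{\sigma'}(\gamma(M))=\sP_k^\sigma(M)\qquad\text{for all $k$ and $M$}.
\end{equation}

\subsection{The pointed case.}
Assume that $n\geq1$.

\subsubsection*{Step 2: codimension two}
Fix $v\in\BD_2$. Consider the nonconstant affine functions
\[
u=\epsilon_v^\sigma(M)-\tfrac12,\qquad u'=\epsilon_v^{\sigma'}(\gamma(M))-\tfrac12
\]
on $V_\chi$, and recall that $B_4(u+\frac12)=u^4-\frac12u^2+\frac7{240}$. By \eqref{eq:P2}, \eqref{eq:key} and Lemma~\ref{lem:indep}, the function
\[
t^2\big(u'^4-\tfrac12u'^2\big)-\big(u^4-\tfrac12u^2\big)
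\]
is constant. Its quartic part shows that $u'=s_vu+a$ for constants $s_v\neq0$ and $a$. The coefficients of $u^4$, $u^3$ and $u^2$ then give $t^2s_v^4=1$, $a=0$ and $t^2s_v^2=1$. Thus
\begin{equation}\label{eq:sign}
\epsilon_v^{\sigma'}(\gamma(M))-\tfrac12=s_v\big(\epsilon_v^\sigma(M)-\tfrac12\big),\qquad s_v=\pm1.
\end{equation}
The same equation holds for $v^c$, and so for every type with two edges.

For the types $(2;0,\{i\})$ and $(2;1,\varnothing)$, the function $\deg_v$ is $x_i$ and $2y$, respectively. So the linear part of $\gamma$ multiplies each of the coordinates $y,x_1,\dots,x_n$ by a sign. It also preserves the hyperplane $V_0=\{(2g-2)y+\sum x_i=0\}$, so these signs coincide. Hence the linear part is a scalar $s=\pm1$, and $s_v=s$ for all $v$.

Choose $0\neq D\in V_0$ and apply $f$ to the identity in Proposition~\ref{prop:H2}(b). We get $\rho_*(D^2)=t\,\rho_*((sD)^2)$ in $H^2(\CM_{g,n})$, and therefore $t=1$.

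If $s=-1$, replace $\sigma'$ by $1-\sigma'$ and compose $f$ with duality. This replaces $\gamma$ by $-\gamma$. We may thus assume that $\gamma(M)=M+T$, where $T=y\omega+\sum x_ip_i$ has degree $\chi'-\chi$. Equation \eqref{eq:sign} now says that
\begin{equation}\label{eq:T}
\sigma'(v)=\sigma(v)+\deg_vT
\end{equation}
for all types with two edges. In particular, the coefficients of $T$ satisfy $x_i\in\BZ$ and $2y\in\BZ$.

\subsubsection*{Step 3: higher codimension}
Let $k\geq3$, and assume \eqref{eq:T} for all types with $j$ edges, $2\leq j<k$. Then Proposition~\ref{prop:comp} applies to every rational $M\in V_\chi$ with $M'=M+T$. Its left-hand side is zero by \eqref{eq:key}. By Lemma~\ref{lem:indep}, for every $v\in\BD_k$ we have
\[
B_{2k}\big(\epsilon_v^\sigma(M)+\delta_v\big)=B_{2k}\big(\epsilon_v^\sigma(M)\big),\qquad\delta_v=\sigma'(v)-\sigma(v)-\deg_vT.
\]
As $M$ varies, $\epsilon_v^\sigma(M)$ takes infinitely many values. A nonconstant polynomial has no nonzero period, so $\delta_v=0$.

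By induction, \eqref{eq:T} holds for all types with at least two edges. The type $(3;0,\varnothing)$ occurs because $g\geq2$, and for it $\deg_vT=y$. So $y\in\BZ$, and $T$ is a line bundle. Hence $\sigma$ and $\sigma'$ are equivalent.

\subsection{The unpointed case.}
Assume that $n=0$. Then $V_\chi$ is the single point $M=y\omega$, with $y=\chi/(2g-2)$. By \cite{PT,FPV2}, we have $\gcd(\chi,2g-2)=1$, and $\sigma(v)=\lceil\deg_vM\rceil$ for every type with at least two edges. The same holds for $\sigma'$, with $y'=\chi'/(2g-2)$. So $\sigma$ and $\sigma'$ are equivalent exactly when $y'\equiv\pm y\pmod1$. For $g\leq4$ this is automatic, since the only units modulo $2g-2$ are $\pm1$. Assume therefore that $g\geq5$.

We can no longer vary $M$, so we determine $t$ on the locus of irreducible curves.

\begin{lem}\label{lem:psi}
For $h\geq4$, the class $(\psi_1+\psi_2)^3$ is nonzero in $H^6(\CM_{h,2})$.
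\end{lem}

\begin{proof}
Suppose it vanishes. Then on $\Mbar_{h,2}$ it is a sum of push-forwards from the normalized boundary divisors \cite[Corollaire 8.2.8]{Del}. The class $\psi_1\lambda_h\lambda_{h-1}$ vanishes on each of them. Indeed, $\psi_1$ vanishes on the divisor of rational tails, and $\lambda_h\lambda_{h-1}$ vanishes on all the others. Since $h-1\geq3$, we get
\[
\int_{\Mbar_{h,2}}(\psi_1+\psi_2)^{h-1}\psi_1\lambda_h\lambda_{h-1}=0.
\]
However, every integral $\int\psi_1^a\psi_2^{h-a}\lambda_h\lambda_{h-1}$ with $0\leq a\leq h$ is positive, by the $\lambda_h\lambda_{h-1}$ formula \cite{GP,BS} and the string equation. This is a contradiction.
\end{proof}

We have $\int_0^1B_2^2=\frac1{180}$ and $\int_0^1B_2^3=\frac1{3780}$. By Proposition~\ref{prop:strata}(b), the pull-backs of $\sP_2$ and $\sP_3$ to $\CM_{g-1,2}$ are
\[
\frac{(\psi_1+\psi_2)^2}{1440}\qquad\text{and}\qquad-\frac{(\psi_1+\psi_2)^3}{181440}
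\]
for both $\sigma$ and $\sigma'$. These classes are nonzero by Lemma~\ref{lem:psi}. So \eqref{eq:key} gives $t^2=t^3=1$. Hence $t=1$ and
\begin{equation}\label{eq:equal}
\sP^\sigma(y\omega)=\sP^{\sigma'}(y'\omega).
\end{equation}

Now pull \eqref{eq:equal} back along the map $\iota\colon\Mbar_{2,1}\to\Mbar_g$ that attaches a tail of genus $g-2$. By Lemma~\ref{lem:tail}, we obtain an equality between the classes $\sP$ of two stability conditions over $\Mbar_{2,1}$. On that space, $\BD_2=\{(2;1,\varnothing)\}$ and $\BD_3=\{(3;0,\varnothing)\}$. The corresponding values of $\epsilon$ are
\[
\epsilon_2=\lceil2y\rceil-2y,\qquad\epsilon_3=\lceil y\rceil-y,
\]
and similarly $\epsilon_2',\epsilon_3'$ for $y'$. All four lie in $(0,1)$. Each $B_{2k}$ is symmetric about $\frac12$ and strictly monotone on $[0,\frac12]$. So for $a,a'\in(0,1)$, the equality $B_{2k}(a)=B_{2k}(a')$ implies $a'\in\{a,1-a\}$.

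Equation \eqref{eq:P2} and Lemma~\ref{lem:indep} give $B_4(\epsilon_2)=B_4(\epsilon_2')$. By \eqref{eq:dual}, replacing $\sigma'$ with its dual preserves \eqref{eq:equal} and changes $\epsilon_2'$ to $1-\epsilon_2'$. We may thus assume that $\epsilon_2'=\epsilon_2$. Then Proposition~\ref{prop:comp} applies with $k=3$, and with Lemma~\ref{lem:indep} it gives $B_6(\epsilon_3)=B_6(\epsilon_3')$. Hence $\epsilon_3'\in\{\epsilon_3,1-\epsilon_3\}$, which means that $y'\equiv\pm y\pmod1$. This proves Theorem~\ref{main} and Corollary~\ref{cor:cap}.\qed

\end{document}
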